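\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Permanent dynamical stabilization of optical solitons in periodically managed PT-symmetric media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider light beams in a Kerr medium whose localized complex refractive index is rapidly modulated along the propagation direction. We prove that every nodeless soliton, however far above the PT threshold, can be stabilized by a localized modulation of zero mean. Stability is nonlinear and holds for the full, non-averaged equation at all distances.
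\end{abstract}

\begin{keyword}
PT symmetry \sep optical soliton \sep strong management \sep Kapitza effect \sep nonlinear stability
\end{keyword}
\end{frontmatter}

\section{Introduction}

Optical media with parity-time (PT) symmetric gain and loss support stationary modes and solitons \cite{Musslim,KYZ}. When gain and loss exceed a threshold, the linear spectrum becomes complex and the solitons are typically destroyed. Periodic management is a natural remedy because, like the vibration of the Kapitza pendulum, it needs no feedback \cite{Meerkov}.

For couplers and other two-mode systems, management can shift or remove the linear threshold \cite{Luo,Gong,Wu}. It can also stabilize nonlinear modes and solitons in couplers \cite{Driben,Horne,Fan}. For the linear Schr\"odinger equation, oscillating complex potentials were studied in \cite{Torosov,Longhi}.

The closest work is that of Abdullaev and Galimzyanov \cite{AG}. They formally averaged the nonlinear Schr\"odinger (NLS) equation with a potential $\alpha(t)V_{PT}(x)$. For the Scarf~II potential with $V_0=1$ and $W_0=1.5$, just above the threshold $W_0=1.25$, they observed numerically that modulation suppresses the growth of the soliton. More recently, management of the nonlinearity was found to lengthen the life of nonlinear waves in complex traps \cite{Salerno}. To our knowledge, such stabilization of solitons has so far been supported only by approximate reductions and by simulations over finite distances. These do not decide whether the effect is permanent, since a driven soliton normally radiates. Nor do they show how far above threshold it can work.

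Here we show that, with a suitably shaped modulation, stabilization is permanent and has no threshold. The static potential is any smooth, exponentially localized complex function, and the soliton is any nodeless one. The modulation is of the strong type of \cite{AG}, with amplitude proportional to frequency. Unlike that of \cite{AG}, it is not proportional to the static potential and need not be PT-symmetric.

We use several known ideas. The gauge transformation appears in \cite{Longhi,AG}. Recovering a complex potential from a prescribed field is a familiar device \cite{AKSY}, and our modulation imitates the spirals of Nash \cite{Nash}. The stability proof uses weights of Doi's type \cite{Doi}, a virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM}, and conserved Sobolev norms built from the transmission coefficient \cite{KT,KVZ}, whose relation to local smoothing is shown in \cite{HKV}. Virial and smoothing estimates were combined for Hamiltonian NLS equations in \cite{CM}.

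Section 2 states the result and constructs the modulation. Section 3 proves stability for the full equation.

\section{The model: managed and averaged NLS equations}

With $t$ denoting the propagation distance, the field obeys
\begin{gather}
iu_t+u_{xx}-V(x,t)u+2|u|^2u=0,\label{nls}\\
V(x,t)=V_s(x)+\Omega S_\tau(x,\Omega t)+V_c(x,\Omega t).\label{pot}
\end{gather}
The complex functions $S(x,\tau)$ and $V_c(x,\tau)$ are $2\pi$-periodic in $\tau$ and have zero mean. Writing $\av{\cdot}$ for the mean over a period, we have $\av V=V_s$ at every point.

Let $\E$ be the class of smooth functions of $x$, or of $(x,\tau)$, that are $O(e^{-\gamma|x|})$ together with all their derivatives for some $\gamma>0$. A smooth function $U$ is \emph{admissible} if it has no zeros and $U'/U+\tanh x\in\E$. By the usual Jost asymptotics, every nodeless soliton $e^{it}U(x)$ of a potential $V_s\in\E$ is admissible. Other positive propagation constants reduce to $1$ by scaling. The example of \cite{Musslim,AG} is
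\begin{equation}\label{scarf}
\begin{gathered}
V_s=-V_0\sech^2x-iW_0\sech x\tanh x,\\
U=A\sech x\,e^{i(W_0/3)\arctan\sinh x},\qquad 2A^2=2-V_0+W_0^2/9>0 .
\end{gathered}
\end{equation}
Its linear threshold is $W_0=V_0+1/4$ \cite{Ahmed}.

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\mathbb R)$ and $H^s(\mathbb R)$. Also $(f,g)=\int\bar fg\,dx$ and $D=-i\partial_x$, and $a\asymp b$ means that $a/b$ lies between positive constants. Since $V$ is smooth and bounded, the standard theory \cite{Tsutsumi} gives global solutions of (\ref{nls}) in $L^2$, with continuous dependence on the data and persistence of regularity.

\begin{theorem}\label{main}
Let $V_s\in\E$, let $U$ be admissible, and let $\epsilon_0>0$. There are zero-mean functions $S,V_c\in\E$ and positive constants $\Omega_0,\delta_0,C$, all independent of $\Omega$, with the following properties.

(i) For every $\Omega>0$, Eqs.~(\ref{nls}), (\ref{pot}) have an exact solution $u_*=e^{it}\Phi(x,\Omega t)$, where $\Phi$ is $2\pi$-periodic in $\tau$ and
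\[
\Phi(x,0)=U(x),\qquad \big||\Phi(x,\tau)|-|U(x)|\big|\le\epsilon_0|U(x)| .
\]

(ii) If $\Omega\ge\Omega_0$ and $\|u(0)-U\|_{1/2}\le\delta_0$, there is a real function $\theta(t)$ such that
\[
\sup_{t\ge0}\|u(t)-e^{i\theta(t)}u_*(t)\|_{1/2}\le C\|u(0)-U\|_{1/2},
\]
and $u(t)-e^{i\theta(t)}u_*(t)\to0$ in $L^2_{\rm loc}$ as $t\to\infty$.
\end{theorem}

In particular, every soliton (\ref{scarf}) can be stabilized, with no bound on $W_0$. The radius $\delta_0$ does not shrink as $\Omega$ grows, although the instantaneous gain is of order $\Omega$.

\subsection{Strong management and exact periodic solitons}

The substitution $u=e^{-iS(x,\Omega t)}v$ gives
\begin{equation}\label{gauge}
iv_t+(\partial_x-iS_x)^2v-(V_s+V_c)v+2G|v|^2v=0,\qquad G=e^{2\Im S}.
\end{equation}
Replacing the coefficients by their means defines the averaged equation
\begin{equation}\label{avg}
iv_t+v_{xx}-\big(V_s+\av{S_x^2}\big)v+2\av G|v|^2v=0 .
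\end{equation}
For $S=\epsilon V_{PT}\sin\tau$ one has $\av{S_x^2}=\epsilon^2(V_{PT}')^2/2$ and $\av G=I_0(2\epsilon\Im V_{PT})$, in agreement with \cite{AG}.

Let $Q$ be admissible, and put $\rho=|Q|^2$ and $q=Q'/Q$. Then $e^{it}Q$ solves (\ref{avg}) when
\begin{equation}\label{match}
V_s+\av{S_x^2}=Q''/Q-1+2\av G\rho .
\end{equation}
In that case we choose
\begin{equation}\label{corr}
V_c=-2iS_xq-iS_{xx}-\big(S_x^2-\av{S_x^2}\big)+2\big(G-\av G\big)\rho .
\end{equation}
This function lies in $\E$ and has zero mean. Substitution shows that $e^{it}Q$ now solves (\ref{gauge}) exactly. Hence
\begin{equation}\label{exact}
u_*=e^{it}e^{-iS(x,\Omega t)}Q(x)
\end{equation}
is a non-radiating solution of (\ref{nls}) for every $\Omega$.

To describe perturbations, write $v=e^{i(t+\theta)}(Q+\eta)$. We fix the phase by the differential equation
\[
\theta'=\ell(\eta):=\Im\int l\eta\,dx,\qquad\theta(0)=0,
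\]
where $l\in\E$ is still to be chosen. Then
\begin{equation}\label{eta}
i\eta_t+\eta_{xx}-(1+\ell(\eta))\eta+2|\eta|^2\eta=K\eta+B(\Omega t)\eta+\mathcal N(\eta),
\end{equation}
with
\begin{align*}
K\eta&=(Q''/Q-1)\eta-2\av G(\rho\eta+Q^2\bar\eta)+\ell(\eta)Q,\\
B(\tau)\eta&=2iS_x(\eta_x-q\eta)-2(G-\av G)(\rho\eta+Q^2\bar\eta),\\
\mathcal N(\eta)&=-2G(2Q|\eta|^2+\bar Q\eta^2)-2(G-1)|\eta|^2\eta .
\end{align*}
Note that $\av B=0$.

Put $\omega_\nu=\sech\nu x$ and $\omega=\omega_{\nu_0}$. We take $\nu_0\le1/2$ so small that $Q$, $l$, $S$, $Q''/Q-1$ and their derivatives are $O(\omega^2)$. Since $H^{1/2}\subset L^4$ and $H^1\subset L^\infty$, for $\|\eta\|_{1/2}\le1$ we have
\begin{equation}\label{loc}
\begin{gathered}
\|K\eta/\omega\|\le C\|\omega\eta\|,\qquad \|B\eta/\omega\|\le C\|\omega\eta\|_1,\\
\|\mathcal N(\eta)/\omega\|\le C\|\eta\|_{1/2}\|\omega\eta\|_1 .
\end{gathered}
\end{equation}

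\subsection{Spectral condition}

Let $\K$ be the complex-linear operator on pairs $y=(y_1,y_2)$ defined by $\K(\eta,\bar\eta)=(K\eta,\overline{K\eta})$. For $\Im z\ge0$ set
\[
(L_zy)_j=y_j''+k_j^2y_j-(\K y)_j,\qquad k_1^2=z-1,\quad k_2^2=-z-1 .
\]
We take $\Im k_j>0$ for $\Im z>0$ and extend $k_j$ to real $z$ by continuity. A pair $y$ is \emph{outgoing} if it is bounded and $y_j'\mp ik_jy_j\to0$ as $x\to\pm\infty$. The condition we need is:
\begin{quote}
(H) For $\Im z\ge0$, the only outgoing solution of $L_zy=0$ is $y=0$.
\end{quote}

\begin{lemma}\label{lin}
Assume (H).

(a) For all $\Im z\ge0$ and all outgoing $y$, $\|\omega y\|\le C\|L_zy/\omega\|$.

(b) Solutions of $i\eta_t+\eta_{xx}-\eta=K\eta$ satisfy $\int_0^\infty\|\omega\eta\|^2dt\le C\|\eta(0)\|_{1/2}^2$.
\end{lemma}

\begin{proof}
(a) Suppose that $\|\omega y^n\|=1$ and $\|L_{z_n}y^n/\omega\|\to0$, with $y^n$ outgoing. Put $f^n=\K y^n+L_{z_n}y^n$, so that $\|f^n/\omega\|$ is bounded. Omitting indices, each component satisfies
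\begin{gather*}
2iky(x)=\int e^{ik|x-x'|}f(x')\,dx',\\
2y'(x)=\int\operatorname{sgn}(x-x')e^{ik|x-x'|}f(x')\,dx',
\end{gather*}
even when $k=0$. The first formula shows that $z_n$ is bounded, and the second that $(y^n)'$ is uniformly bounded. Along a subsequence, therefore, $z_n\to z$ and $y^n\to y$ locally uniformly and in the norm $\|\omega\,\cdot\|$.

Both formulas pass to the limit with $f=\K y$. If $k\ne0$, they show that the component is outgoing. If $k=0$, they give $\int f=0$, so $y'$ decays exponentially and the component is again outgoing. Since $\|\omega y\|=1$, this contradicts (H).

(b) Use a smooth partition of unity to write $\eta(0)=\phi_++\phi_-$, with $\phi_\pm$ supported in $\pm x>-1$. Let $v_+$ solve $iv_t+v_{xx}-v=0$, with initial value the odd extension of $\phi_+$ about $x=-3$. The smoothing estimate of \cite{KPV} reads
\[
\sup_x\int|\partial_xv_+|^2dt\le C\|\phi_+\|_{1/2}^2 .
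\]
As $v_+(-3,t)=0$, it also gives $\int|v_+|^2dt\le C(x+3)^2\|\phi_+\|_{1/2}^2$.

Multiply $v_+$ by a cutoff equal to $0$ for $x<-3$ and to $1$ for $x>-2$. Treat $\phi_-$ symmetrically, and subtract both results from $\eta$. The remainder solves the linear equation with zero initial value and a source $f$ satisfying $\int\|f/\omega\|^2dt\le C\|\eta(0)\|_{1/2}^2$.

For $\Im z>0$, the operator $L_z:H^2\to L^2$ is a compact perturbation of an invertible one, and it is injective by (H). So $L_z^{-1}$ exists and is analytic there. Apply the transform $\int_0^\infty e^{izt}\,dt$ to the remainder and its conjugate. Part (a) and the Paley--Wiener theorem give the bound.
\end{proof}

\subsection{A stable soliton with prescribed intensity}

We keep the intensity $|U|^2$ and choose a phase that produces a strong flow of power away from one point.

\begin{lemma}\label{design}
For every admissible $U$ there is a real $\beta\in\E$ such that $Q=e^{i\beta}U$ has $\int Q^2dx\ne0$ and (H) holds with $\av G=1$ and $l=Q/\int Q^2dx$.
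\end{lemma}

\begin{proof}
\emph{The phase.} Here $\rho=|U|^2\asymp e^{-2|x|}$ and $|\rho^{(j)}|\le C_j\rho$. Fix $x_0$ with $\rho'(x_0)>0$. Fix a smooth $d_*>0$ equal to $\rho'$ near $x_0$ and to $e^{-|x|/2}$ for large $|x|$. Fix also nonzero smooth bumps $d_\pm\ge0$ with compact support in $\pm(x-x_0)>0$. For $M\ge1$ and $c_\pm\ge0$ put
\[
d=d_*+c_+d_++c_-d_-,\qquad g(x)=\int_{x_0}^x\frac d\rho\,dx',
\]
and let $Q=\sqrt\rho\,e^{i\varphi}$ with $\varphi'=M\rho g\in\E$.

The integral $\int\rho g\,dx$ is affine in $c_\pm$, strictly increasing in $c_+$ and strictly decreasing in $c_-$. We can thus choose $c_\pm$, bounded uniformly in $M$, so that $\varphi$ and $\arg U$ have the same total increment. With a suitable constant of integration, $\beta=\varphi-\arg U\in\E$.

All constants below are independent of $M$. We have $d\asymp e^{-|x|/2}$. The function $g$ is increasing, has a simple zero at $x_0$, and satisfies $|g|\asymp e^{3|x|/2}$ at infinity.

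\emph{A weighted mean.} Since $Q^2=(e^{2i\varphi})'/(2iMg)$ and $g$ is monotone, integration by parts gives
\[
\Big|\int_x^{\pm\infty}Q^2dx'\Big|\le\frac1{M|g(x)|}\qquad\text{for }\pm(x-x_0)>0 .
\]
Splitting at $|x-x_0|=M^{-1/2}$ shows that these integrals are also $O(M^{-1/2})$. By stationary phase at $x_0$, the integral $I=\int Q^2dx$ satisfies $|I|\asymp M^{-1/2}$ for large $M$.

Define $\Lambda f=I^{-1}\int Q^2f\,dx$, and let $\bar\Lambda$ be the functional with the conjugate kernel. Then
\[
\Lambda f-f(x_0)=\int\Gamma f'dx,\qquad \Gamma(x)=I^{-1}\int_x^{\pm\infty}Q^2dx',
\]
and $|\Gamma|\le C\min(1,M^{-1/2}/|g|)$. Introduce the seminorm $[f]^2=\int\rho d\,|f'|^2dx$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{mean}
|f(x)-f(x_0)|\le Ce^{5|x|/4}[f],\qquad|\Lambda f-f(x_0)|\le\epsilon_M[f],
\end{equation}
where $\epsilon_M^2=\int|\Gamma|^2(\rho d)^{-1}dx$. By dominated convergence, $\epsilon_M\to0$ as $M\to\infty$. The same bound holds for $\bar\Lambda$.

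Another integration by parts yields
\[
\Lambda\rho=\rho(x_0)+\frac i{2M}\Lambda h,\qquad h=\frac1\rho\Big(\frac{\rho-\rho(x_0)}g\Big)' .
\]
As $|h'|\le Ce^{|x|/2}$, dominated convergence gives $\Lambda h-h(x_0)\to0$. Near $x_0$ we have $g=\log(\rho/\rho(x_0))$, so $h(x_0)=h_0:=\rho'(x_0)/(2\rho(x_0))>0$. Therefore
\begin{equation}\label{sign}
\Im\Lambda\rho=\frac{h_0+o(1)}{2M}.
\end{equation}

\emph{The spectrum.} Let $y=(Q\psi_1,\bar Q\psi_2)$ be an outgoing solution of $L_zy=0$ with $\Im z\ge0$. Put $\sigma=\psi_1+\psi_2$ and $\sigma_0=\sigma(x_0)$. The equations become
\begin{equation}\label{psi}
\begin{aligned}
\psi_1''+2q\psi_1'+z\psi_1+2\rho\sigma&=\ell,\\
\psi_2''+2\bar q\psi_2'-z\psi_2+2\rho\sigma&=\ell,
\end{aligned}
\qquad\ell=\frac{\Lambda\psi_1-\bar\Lambda\psi_2}{2i}.
\end{equation}
The Darboux transform $Z=Q\psi_1'=y_1'-qy_1$ is bounded and solves
\[
Z''-(q^2-q')Z+zZ=-2Q(\rho\sigma)' .
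\]
Our choice of phase makes this potential absorbing everywhere:
\[
\Im(q^2-q')=\rho'\varphi'/\rho-\varphi''=-Md .
\]
Multiply the equation by $\bar Z$, integrate, and take the imaginary part. The boundary term $\Im(\bar ZZ')|_{-\infty}^{\infty}$ is nonnegative because $y$ is outgoing, and the term containing $\Im z$ is nonnegative too. Hence, by (\ref{mean}),
\[
M[\psi_1]^2\le2\int\rho|\psi_1'|\,|(\rho\sigma)'|\,dx\le C[\psi_1]\big(|\sigma_0|+[\sigma]\big).
\]
The same argument applies to $\bar\psi_2$, with $-\bar z$ in place of $z$. For large $M$ it follows that
\begin{equation}\label{flat}
[\psi_1]+[\psi_2]\le C|\sigma_0|/M .
\end{equation}

Next, $\Lambda(\psi_1''+2q\psi_1')=I^{-1}\int(QZ)'dx=0$. Apply $\Lambda$ and $\bar\Lambda$ to the two equations (\ref{psi}) and subtract:
\[
z(\Lambda\psi_1+\bar\Lambda\psi_2)=-2(\Lambda-\bar\Lambda)(\rho\sigma).
\]
By (\ref{mean}), $[\rho(\sigma-\sigma_0)]\le C[\sigma]$. Thus (\ref{mean}), (\ref{sign}) and (\ref{flat}) give
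\[
z\sigma_0(1+o(1))=-\frac{2i}M\sigma_0(h_0+o(1)),
\]
uniformly in $z$ as $M\to\infty$.

Fix $M$ large. If $\sigma_0\ne0$, then $\Im z<0$, which is excluded. So $\sigma_0=0$, and by (\ref{flat}) $\psi_1=-\psi_2$ is constant. Now (\ref{psi}) reads $(z+i)\psi_1=0$, so $y=0$.
\end{proof}

\subsection{Choice of the modulation}

\begin{lemma}\label{real}
Let $Q,\beta,l$ be as in Lemma~\ref{design}, and let $V_s\in\E$. For every small $\epsilon>0$ there is a zero-mean $S\in\E$ such that (\ref{match}) and (H) hold, $S(x,0)=\beta(x)$, and $|\Im S|\le3\epsilon$.
\end{lemma}

\begin{proof}
Put $H=Q''/Q-1+2\rho-V_s-\beta'^2/2\in\E$. Choose $\gamma\le1$ so that $H/\omega_\gamma^2$ is bounded with all its derivatives. Set
\begin{gather*}
S=\beta\cos\tau+s_0+e^{i\pi/3}s_1+e^{-i\pi/3}s_2,\\
s_j=\epsilon\omega_\gamma\big[\cos\vartheta_j(x)\sin(2j+1)\tau+\sin\vartheta_j(x)\sin(2j+2)\tau\big],
\end{gather*}
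with real $\vartheta_j$. Then $\av S=0$, $S(x,0)=\beta$ and $|\Im S|\le3\epsilon$. The harmonics are orthogonal, so
\[
\av{S_x^2}=\frac{\beta'^2}2+a_0+e^{2\pi i/3}a_1+e^{-2\pi i/3}a_2,\qquad
a_j=\frac{\epsilon^2}2\big(\omega_\gamma'^2+\omega_\gamma^2\vartheta_j'^2\big).
\]
For $\epsilon\le1$, any $a_j\ge\omega_\gamma^2$ is obtained by taking
\[
\vartheta_j'=\big(2a_j/(\epsilon\omega_\gamma)^2-\gamma^2\tanh^2\gamma x\big)^{1/2}.
\]
The radicand is at least $1$. If $a_j/\omega_\gamma^2$ is bounded with all its derivatives, then $s_j\in\E$.

Let $A_0=1+\sup|H|/\omega_\gamma^2$. First take $a_{1,2}=A_0\omega_\gamma^2\pm\Im H/\sqrt3$. This determines $G$, because $s_0$ is real. Jensen's inequality gives $\av G\ge1$, so we may then take
\[
a_0=A_0\omega_\gamma^2+\Re H+2(\av G-1)\rho .
\]
These choices give (\ref{match}).

Finally, $\K$ differs from the operator of Lemma~\ref{design} by multiplication by a matrix of size $O(\epsilon\rho)$. Lemma~\ref{lin}(a), applied to that fixed operator, shows that (H) persists for small $\epsilon$.
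\end{proof}

\section{Stability results for the full equation}

Lemma~\ref{real} and (\ref{exact}) prove Theorem~\ref{main}(i). Part (ii) follows from the next result.

\begin{theorem}\label{stab}
Let $V_s,S,l\in\E$ with $\av S=0$, and let $Q$ be admissible. Assume (\ref{match}), (\ref{corr}) and (H). Then the solution (\ref{exact}) has the property in Theorem~\ref{main}(ii), with $U=u_*(0)$.
\end{theorem}

Until the last step we assume $u(0)\in H^2$. Fix $T<\infty$ and put $\delta=\sup_{[0,T]}\|\eta\|_{1/2}$. For $t>T$, continue $\eta$ by the linear averaged equation. With $\one$ the indicator of $[0,T]$, we then have
\begin{equation}\label{ext}
\begin{gathered}
i\eta_t+\eta_{xx}-(1+\one\ell(\eta))\eta+2\one|\eta|^2\eta=F,\\
F=K\eta+\one\big(B\eta+\mathcal N(\eta)\big).
\end{gathered}
\end{equation}
By Lemma~\ref{lin}(b), the quantity
\[
X^2=\|\eta(0)\|_{1/2}^2+\int_0^\infty\|\omega\eta\|^2dt
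\]
is finite. No constant below depends on $T$ or $\Omega$.

We use the symbols
\[
m_N(\xi)=\sqrt{\xi^2+N^2}-\xi>0,\qquad P(\xi)=\frac12\Big(1-\frac\xi{\sqrt{\xi^2+1}}\Big),
\]
where $0<N\le1$. Both favour waves moving to the left, and $m_N+2\xi P^2$ has order $-1$.

These symbols are analytic for $|\Im\xi|<N$, so their kernels decay away from the diagonal at any exponential rate below $N$. Let $\mu>0$ be a weight with all $\mu^{(j)}/\mu$ bounded and $\mu(x)\le Ce^{N|x-x'|/2}\mu(x')$. Conjugation by $\mu$ then changes such a Fourier multiplier only by a pseudodifferential operator of one order lower. We refer to this, together with the usual commutator rule, as the weighted calculus.

\subsection{A balance law}

The cubic term is long-range and cannot be treated as an integrable error. We use instead the integrability of the equation far from the soliton. For a smooth cutoff $0\le\chi\le1$, the function $w=\chi\eta$ solves
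\begin{equation}\label{w}
\begin{gathered}
iw_t+w_{xx}-(1+\one\ell(\eta))w+2\one|w|^2w=f,\\
f=\chi F+[\partial_x^2,\chi]\eta+2\one(\chi^3-\chi)|\eta|^2\eta .
\end{gathered}
\end{equation}

\begin{lemma}\label{bal}
Let $m$ be $m_N(\pm D)$ or $\sqrt{D^2+N^2}$, and let $\mu>0$ satisfy $|\mu'/\mu|\le N/2$. If $\delta$ is small, depending on $N$, then
\begin{multline*}
\Big|(w,mw)\big|_0^t-2\int_0^t\Im(mw,f)\,dt'\Big|\\
\le C_N\delta^2\Big(\sup_{[0,t]}\|w\|^2+\int_0^t\|\mu w\|\,\|f/\mu\|\,dt'\Big).
\end{multline*}
\end{lemma}

\begin{proof}
After $T$ the equation is linear and the balance is exact, so let $t\le T$. For $\lambda\ge N$ consider
\[
(\lambda+\partial_x)r=w+\bar wr^2,\qquad(\lambda-\partial_x)\tilde r=\bar w+2\bar wr\tilde r .
\]
The operators $(\lambda\pm\partial_x)^{-1}$ map $L^4$ to $L^\infty$ with norm at most $C\lambda^{-3/4}$. In the norm $\|\mu\,\cdot\|$ they are bounded by $2/\lambda$. The contraction principle gives solutions, depending smoothly on $w$, with
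\[
\|r\|_{L^\infty}+\|\tilde r\|_{L^\infty}\le C\lambda^{-3/4}\delta,\qquad
\|\mu r\|+\|\mu\tilde r\|\le C\lambda^{-1}\|\mu w\| .
\]

The equation for $r$ is the Riccati form, $r=\phi_1/\phi_2$, of the Zakharov--Shabat system
\[
\phi_1'=-\tfrac\lambda2\phi_1+w\phi_2,\qquad\phi_2'=\tfrac\lambda2\phi_2-\bar w\phi_1 .
\]
So $\alpha_\lambda(w)=\int\bar wr\,dx$ is the logarithm of the transmission coefficient. It is conserved by $iw_t+w_{xx}+2|w|^2w=0$ \cite{ZS}, and it is invariant under constant phase rotations. Its variation in a direction $\phi$ is
\[
d\alpha_\lambda(w)\phi=\int\big[\tilde r\phi+(r+\tilde rr^2)\bar\phi\big]dx .
\]
The parts of $\tilde r$ and $r+\tilde rr^2$ that are nonlinear in $w$ are
\[
(\lambda-\partial_x)^{-1}(2\bar wr\tilde r)\quad\text{and}\quad(\lambda+\partial_x)^{-1}(\bar wr^2)+\tilde rr^2 .
\]
In the norm $\|\mu\,\cdot\|$, both are at most $C\lambda^{-5/2}\delta^2\|\mu w\|$.

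The quadratic part of $\Re\alpha_\lambda$ has symbol $\lambda/(\lambda^2+\xi^2)$. Taking $\lambda=\sqrt{N^2+s^2}$, we obtain the conserved functional
\[
\frac2\pi\int_0^\infty\Big(\|w\|^2-\frac{s^2}\lambda\Re\alpha_\lambda(w)\Big)ds=\big(w,\sqrt{D^2+N^2}\,w\big)+R_N(w).
\]
Since $\lambda^{-3/2}$ is integrable in $s$,
\[
|dR_N(w)\phi|\le C_N\delta^2\|\mu w\|\,\|\phi/\mu\|,\qquad|R_N(w)|\le C_N\delta^2\|w\|^2 .
\]
The second bound follows from the first, with $\mu=1$, by integrating from $0$ to $w$.

The momentum $(w,Dw)$ is also conserved and phase invariant. Along (\ref{w}), the time derivative of either functional is therefore its variation in the direction $-if$. Integrating in time proves the lemma.
\end{proof}

\subsection{Estimates uniform in the frequency}

\begin{lemma}\label{apr}
If $\delta$ is small, then
\begin{equation}\label{ap1}
\sup_{t\ge0}\|\eta\|_{1/2}^2+\int_0^\infty\|\omega\eta\|_1^2\,dt\le CX^2 .
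\end{equation}
If $\delta$ is small depending on $\nu>0$, then also
\begin{equation}\label{ap2}
\int_0^\infty\|\omega_\nu\eta\|_1^2\,dt\le C_\nu X^2 .
\end{equation}
\end{lemma}

\begin{proof}
For finite $t$ put $Y^2=\int_0^t\|\omega\eta\|_1^2dt'$ and $Y_0=\sup_{[0,t]}\|\eta\|_{1/2}$. Let
\[
p=\tfrac{\nu_0}2(1-\tanh\nu_0x)+A_1\omega^2,\qquad\chi=\exp\Big(-\int_x^\infty p\,dx'\Big),
\]
with $A_1$ so large that $|S_x|\le p/2$. Then $\sqrt p\,\chi\asymp\omega$, $1-\chi^2\le Cp$ and $|p'|\le2\nu_0p$.

Since $[\partial_x^2,\chi]\eta=2pw_x-(p^2-p')w$, the bounds (\ref{loc}) give $f=2aw_x+f_0$, where
\[
a=p+i\one S_x,\qquad\|f_0/\sqrt p\|\le C\|\omega\eta\|+C\delta\|\omega\eta\|_1 .
\]
We have $\Re a\ge p/2$. Writing $P=P(D)$, the weighted calculus yields
\begin{align*}
-2\Im(m_1w,2aw_x)&=-4\Re(m_1w,aDw)\\
&\ge8\Re(PDw,aPDw)-C\|\omega\eta\|\,\|\omega\eta\|_1\\
&\ge c\|\omega PD\eta\|^2-C\|\omega\eta\|\,\|\omega\eta\|_1 .
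\end{align*}
Apply Lemma~\ref{bal} with $m=m_1(D)$ and $\mu=\sqrt p$, and discard $(w,m_1w)(t)\ge0$. The reflection $x\to-x$ gives the same estimate with $1-P$ in place of $P$. Adding the two, we find
\[
Y^2\le C\big(X^2+XY+\delta Y^2+\delta^2Y_0^2\big).
\]
Lemma~\ref{bal} with $\chi=1$, $m=\sqrt{D^2+1}$ and $\mu=\omega$ gives $Y_0^2\le C(X^2+Y^2)$. These two inequalities prove (\ref{ap1}).

For (\ref{ap2}), let $\Psi=\int_0^xe^{-2\nu|x'|}dx'$ and $\zeta=e^{-\nu|x|}\eta$. The functional $\mathcal J=\Im\int\Psi\bar\eta\eta_x\,dx$ is bounded by $C_\nu\|\eta\|_{1/2}^2$. By (\ref{ext}) and (\ref{loc}),
\begin{align*}
\frac{d\mathcal J}{dt}&\ge\int\Big(2\Psi'|\eta_x|^2-\tfrac12\Psi'''|\eta|^2-\one\Psi'|\eta|^4\Big)dx-C_\nu\|\omega\eta\|_1^2\\
&=2\|\zeta_x\|^2-2\nu|\eta(0,t)|^2-\one\int e^{2\nu|x|}|\zeta|^4dx-C_\nu\|\omega\eta\|_1^2 .
\end{align*}
For $t\le T$ put $b^2=\int e^{4\nu|x|}|\zeta|^6dx$. Integrating $(|\zeta|^4)_x$ from $\pm\infty$ gives $e^{2\nu|x|}|\zeta|^4\le4b\|\zeta_x\|$. Multiplying by $|\eta|^2$ and integrating, we get $b\le4\delta^2\|\zeta_x\|$. Integration by parts on each half-line now gives
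\[
\int e^{2\nu|x|}|\zeta|^4dx\le\frac2\nu\,b\|\zeta_x\|\le\frac{8\delta^2}\nu\|\zeta_x\|^2 .
\]
For $8\delta^2\le\nu$, we conclude from (\ref{ap1}) that $\int_0^\infty\|\zeta_x\|^2dt\le C_\nu X^2$. Since $|\zeta|\le|\eta(0,t)|+|x|^{1/2}\|\zeta_x\|$, this proves (\ref{ap2}) with $2\nu$ in place of $\nu$.
\end{proof}

\subsection{The radiation does not return}

\begin{lemma}\label{close}
There are $\delta_1,\Omega_0,C>0$ such that $X\le C\|\eta(0)\|_{1/2}$ whenever $\delta\le\delta_1$ and $\Omega\ge\Omega_0$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $\eta_n$ of (\ref{ext}), with times $T_n$, such that $\delta_n\to0$, $\Omega_n\to\infty$ and $\|\eta_n(0)\|_{1/2}/X_n\to0$. For real $E$ define, in the $L^2$ sense,
\[
y^n(E)=\frac1{\sqrt{2\pi}\,X_n}\int_0^\infty e^{iEt}(\eta_n,\bar\eta_n)\,dt .
\]
Note that $y_2^n(E)=\overline{y_1^n(-E)}$. Plancherel's theorem and Lemma~\ref{apr} give, for every $\nu>0$,
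\begin{equation}\label{norm}
\int_0^\infty\|\omega y^n\|^2dE\to1,\qquad\limsup_n\int_{\mathbb R}\|\omega_\nu y^n\|_1^2dE\le C_\nu .
\end{equation}

\emph{Step 1: averaging.} For $\phi\in C_c^\infty$, Eq.~(\ref{ext}) and (\ref{ap1}) show that $(\phi,\eta_n)/X_n$ is bounded in $H^1(0,\infty)$ by $C\|\phi\|_2$. Here $C$ depends only on the support of $\phi$. Integrating by parts in $t$, we see that the Fourier transform of this function, with or without the factor $\one$, has $L^2$ norm $O(E_1^{-1/2})$ on $|E|>E_1\ge1$. This has two consequences.

First, by compact embedding, for each $\epsilon>0$ there are finitely many test functions $\phi_i$ with
\[
\|\omega_\nu y\|^2\le\epsilon\|\omega_{\nu/2}y\|_1^2+\sum_i|(\phi_i,y)|^2\quad\text{for all }y .
\]
Together with (\ref{norm}), this gives
\begin{equation}\label{tail}
\lim_{E_1\to\infty}\limsup_n\int_{|E|>E_1}\|\omega_\nu y^n\|^2dE=0 .
\end{equation}

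Second, for each $E_1$ and each two-component test function $\phi$,
\begin{equation}\label{res}
\int_{-E_1}^{E_1}|(\phi,L_Ey^n)|^2dE\to0 .
\end{equation}
To see this, transform (\ref{ext}). The initial value contributes $o(1)$, and the nonlinear terms contribute $O(\delta_n)$. Since $\av B=0$, the remaining term is the transform of a sum
\[
\one X_n^{-1}\sum_{j\ne0}e^{ij\Omega_nt}\big[(\phi_j,\eta_n)+(\tilde\phi_j,\bar\eta_n)\big].
\]
The functions $\phi_j,\tilde\phi_j$ have a common compact support and rapidly decreasing $H^2$ norms. The $j$th term is evaluated at frequency $E+j\Omega_n$, so the sum tends to zero in $L^2(-E_1,E_1)$.

\emph{Step 2: an upper bound for the incoming flux.} Fix $N\le\nu_0$ and $R\ge1$, and put $\nu=N/4$. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. With $\chi=\chi_0(x-R)$, define
\[
\F_+(y)=-2\Im\big(m_N(D)\chi y_1,\ \chi(\K y)_1+[\partial_x^2,\chi]y_1\big).
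\]
Define $\F_-$ in the same way with $\chi(-x)$ and $m_N(-D)$, and put $\F=\F_++\F_-$. By the weighted calculus,
\begin{equation}\label{lsc}
\Big|\F_+(y)-8\int\chi\chi'|PDy_1|^2dx\Big|\le C_{N,R}\|\omega_{2\nu}y\|\,\|\omega_{2\nu}y\|_1,
\end{equation}
and likewise for $\F_-$. Let $\mathcal H$ be the Hilbert space with norm $\|\omega_\nu y\|_1$. By (\ref{lsc}), $\F$ is the sum of a bounded nonnegative form and a compact form on $\mathcal H$. It is therefore weakly lower semicontinuous.

Apply Lemma~\ref{bal} with $m=m_N(\pm D)$ and $\mu=\omega_\nu$. Discard the nonnegative final value, let $t\to\infty$, and divide by $X_n^2$. The initial value and all nonlinear terms contribute $o(1)$. The oscillating term satisfies
\[
\|\chi B\eta/\omega_\nu\|\le Ce^{-\nu_0R/2}\|\omega\eta\|_1 .
\]
Plancherel's theorem then gives
\begin{equation}\label{up}
\limsup_n\int_{\mathbb R}\F(y^n)\,dE\le C_Ne^{-\nu_0R/2},
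\end{equation}
with $C_N$ independent of $R$.

\emph{Step 3: the flux of exact solutions.} We claim that every $y\in\mathcal H$ with $L_Ey=0$ satisfies
\begin{equation}\label{pos}
\mathcal G_E(y):=\F(y)+C_0N\|\omega y\|_1^2-c_0\one_{\{E\ge0\}}\|\omega y\|^2\ge0,
\end{equation}
where $c_0,C_0>0$ do not depend on $E$, $N$ or $R$.

Write $k=k_1$ and $w=\chi y_1$. Then $\F_+=-2\Im(m_Nw,f)$ with $f=w''+k^2w$. If $k=i\kappa$ with $\kappa\ge\nu$, the condition $y\in\mathcal H$ excludes the growing exponentials. So $y_1\in H^2$ and $\F_\pm=0$. In this case we set $b_\pm=0$.

Otherwise $k\ge0$, or $k=i\kappa$ with $0<\kappa<\nu$. By variation of constants, $y_1$ approaches a free solution
\[
y_\infty=ae^{ikx}+b_+\frac{\sin kx}k
\]
as $x\to+\infty$. The error and its derivative are $O(e^{-3\nu_0x/4})$. We have
\[
\sqrt{D^2+N^2}\,w=\sqrt{k^2+N^2}\,w-\big(\sqrt{D^2+N^2}+\sqrt{k^2+N^2}\big)^{-1}f .
\]
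The last term has a real inner product with $f\in L^2$, so it does not contribute to $\F_+$. What remains is the integral of a total derivative:
\[
\F_+=|y_\infty'|^2+k^2|y_\infty|^2-\sqrt{k^2+N^2}\,J,\qquad J=2\Im(\bar y_\infty y_\infty').
\]
The right-hand side does not depend on $x$.

For $k\ge0$ this equals $|b_+|^2-(\sqrt{k^2+N^2}-k)J$, which is at least $|b_+|^2-N|J|$. Moreover $|J|\le C\|\omega y\|_1^2$, because $(\Im\bar y_1y_1')'=\Im\bar y_1(\K y)_1$. For $k=i\kappa$ it is at least $|b_+|^2-4N|a||b_+|$, and variation of constants gives $|a|+|b_+|\le C\|\omega y\|_1$. Define $b_-$ by reflection. In all cases,
\begin{equation}\label{fb}
\F(y)\ge|b_+|^2+|b_-|^2-C_0N\|\omega y\|_1^2 .
\end{equation}
This proves (\ref{pos}) for $E<0$.

For $E\ge0$ we have $\Im k_2\ge1$, so $y_2\in H^2$. Put
\[
\tilde y=\Big(\big(b_+\chi_0(x)+b_-\chi_0(-x)\big)\frac{\sin k|x|}k,\ 0\Big).
\]
Then $y-\tilde y$ is outgoing. Also $\|\omega\tilde y\|+\|L_E\tilde y/\omega\|\le C(|b_+|+|b_-|)$, uniformly in $k$. Lemma~\ref{lin}(a) gives $\|\omega y\|\le C(|b_+|+|b_-|)$, and (\ref{pos}) follows from (\ref{fb}).

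\emph{Step 4: the contradiction.} Let $\{\phi_i\}$ be a countable dense set of test functions. For any $E_1,\epsilon>0$ there is an integer $j$ such that
\begin{equation}\label{appr}
\mathcal G_E(y)\ge-\epsilon\|\omega_\nu y\|_1^2-j\sum_{i\le j}|(\phi_i,L_Ey)|^2
\end{equation}
for all $|E|\le E_1$ and $y\in\mathcal H$. If not, take a counterexample of norm $1$ for each $j$. Along a subsequence the energies converge, and the functions converge weakly to a solution of $L_Ey=0$. Lower semicontinuity in $(E,y)$ gives $\mathcal G_E(y)\le-\epsilon$, contrary to (\ref{pos}).

Integrate (\ref{appr}) for $y^n$ over $|E|\le E_1$, and use (\ref{res}). On $|E|>E_1$, bound $\F$ from below by (\ref{lsc}), (\ref{norm}) and (\ref{tail}). Let $n\to\infty$, then $\epsilon\to0$, then $E_1\to\infty$. We obtain
\[
\liminf_n\int_{\mathbb R}\F(y^n)\,dE\ge c_0-C_1N,
\]
with $C_1$ independent of $N$ and $R$. Choose $N<c_0/C_1$, and then $R$ large. This contradicts (\ref{up}).
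\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $\Omega\ge\Omega_0$, and decrease $\delta_1$ if necessary so that (\ref{ap1}) applies. As long as $\sup_{[0,T]}\|\eta\|_{1/2}\le\delta_1$, Lemmas~\ref{apr} and \ref{close} give
\[
\sup_{[0,T]}\|\eta\|_{1/2}^2+\int_0^T\|\omega\eta\|_1^2dt\le C\|\eta(0)\|_{1/2}^2 .
\]
For small data the right-hand side is below $\delta_1^2/4$. By continuity, the bound holds for the solution of (\ref{eta}) for every $T$.

Equation (\ref{eta}) also gives $|\frac d{dt}\|\omega\eta\|^2|\le C\|\omega\eta\|_1^2$. So the integral and the total variation of $\|\omega\eta\|^2$ over $[0,\infty)$ are at most $C\|\eta(0)\|_{1/2}^2$. All these bounds extend to $H^{1/2}$ data by approximation and continuous dependence in $L^2$. They imply $\|\omega\eta(t)\|\to0$.

Finally, $u-e^{i\theta}u_*=e^{i(t+\theta)}e^{-iS}\eta$, and multiplication by $e^{\pm iS}$ is bounded on $H^{1/2}$ uniformly in $\tau$.
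\end{proof}

\section{Conclusion}

We have proved that rapid management can stabilize any nodeless soliton of a smooth, exponentially localized complex potential without changing the mean refractive index. This includes the Scarf~II solitons at any distance above the PT threshold. The beam recovers its initial profile, up to a constant phase, after every period. In between, its intensity stays as close to the initial one as we wish. Small perturbations remain small at all distances and leave the soliton, apart from a phase shift.

The result has three limits. The constants $\Omega_0$ and $\delta_0$ come from compactness arguments and are not explicit. The absence of radiation relies on the exact form of the correction (\ref{corr}), and we have not studied errors in it. Finally, the modulation is designed for the given soliton, so we do not decide whether the simpler modulation $\alpha(t)V_{PT}(x)$ of \cite{AG} stabilizes permanently.

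\end{document}
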